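\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Sharp estimates for $A_\infty$ and $L\log L$ constants]
{A short proof of the sharp estimates between $A_\infty$ and $L\log L$ constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beznosova and Reznikov used Bellman functions to prove that the classes
$A_\infty$ and $RH_1$ coincide and that $[w]_{RH_1}\le e\,[w]_{A_\infty}$,
where $e$ is the best constant. We obtain the inequality from the rising sun
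lemma by a single integration. The same computation, for the measure $w\,dx$,
gives the opposite inclusion. An explicit periodic weight shows that $e$ is
optimal on the whole line.

The method also recovers the exact dependence between the two constants and the
sharp Gehring lemma for $p=1$. All three proofs are self-contained.
\end{abstract}

\maketitle

\section{Definitions and Main Results.}

By a \emph{weight} we mean a function $w\in L^1_{loc}(\R)$ with $w>0$ almost
everywhere. Intervals are bounded and have positive length, and $m_Jw$ is the
mean value of $w$ over the interval $J$. Put
\[
A_J(w):=\log m_Jw-m_J(\log w),\qquad
H_J(w):=m_J\Big(\frac{w}{m_Jw}\log\frac{w}{m_Jw}\Big).
\]
Both quantities lie in $[0,\infty]$, and neither changes when $w$ is multiplied
by a positive constant. The classes $A_\infty$, $RH_1$ and $RH_p$,
$1<p<\infty$, are defined by the finiteness of
\[
[w]_{A_\infty}:=\sup_{J\subset\R}e^{A_J(w)},\qquad
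[w]_{RH_1}:=\sup_{J\subset\R}H_J(w),\qquad
[w]_{RH_p}:=\sup_{J\subset\R}\frac{(m_Jw^p)^{1/p}}{m_Jw}.
\]
Throughout the paper
\[
\Phi(t):=t-1-\log t,\qquad t>0.
\]

\medskip
\noindent{\bf Comparability of $RH_1$ and $A_\infty$ constants.}
Our purpose is to give a simple proof of the first main result of \cite{BR}.

\begin{theorem}[Main result 1: comparability of the constants]\label{t:main}
The classes $A_\infty$ and $RH_1$ coincide, and every weight satisfies
\begin{equation}\label{e:main}
[w]_{RH_1}\le e\,[w]_{A_\infty}.
\end{equation}
The factor $e$ cannot be replaced by a smaller number.
\end{theorem}

The proof in \cite{BR} uses a truncation lemma, a splitting lemma of Vasyunin,
an implicitly defined Bellman function and an induction on scales. A second
Bellman function gives the inclusion $RH_1\subset A_\infty$. Here all of these
are replaced by the level set inequality \eqref{e:level}. The complete proof,
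lemmas included, is in Sections \ref{s:main} and \ref{s:lemmas}.

With one more observation we get the exact dependence in both directions.

\begin{theorem}\label{t:exact}
For every $0<\gamma<1$,
\begin{align}
\log[w]_{A_\infty}\le\Phi(\gamma)\quad&\Longrightarrow\quad
[w]_{RH_1}\le\Phi(1/\gamma),\label{e:ex1}\\
[w]_{RH_1}\le\Phi(\gamma)\quad&\Longrightarrow\quad
\log[w]_{A_\infty}\le\Phi(1/\gamma).\label{e:ex2}
\end{align}
In neither implication can $\Phi(1/\gamma)$ be decreased.
\end{theorem}

These are the bounds produced by the Bellman functions in Sections 3.1 and 3.4
of the arXiv version of \cite{BR}. For large $Q=[w]_{RH_1}$, the bound for
$[w]_{A_\infty}$ in \eqref{e:ex2} is comparable to $\exp(e^{Q+1}-Q)$.

\medskip
\noindent{\bf 1-Gehring Lemma.}
The same observation proves the second main result of \cite{BR}. For related
work on limiting reverse H\"older conditions see \cite{KF}.

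\begin{theorem}[Main result 2: sharp Gehring lemma, $p=1$]\label{t:gehring}
Let $Q>0$, and let $\ep_->0$ solve $\frac1t-\log(1+\frac1t)=Q$. If
$[w]_{RH_1}\le Q$, then $w\in RH_{1+\ep}$ for $0<\ep<\ep_-$. There is a weight
on $\R$ with $[w]_{RH_1}=Q$ which is not in $RH_{1+\ep_-}$.
\end{theorem}

\medskip
\noindent{\bf Earlier work.}
Integrating a level set inequality is the classical scheme of Coifman and
Fefferman \cite{CF}. In 1992 Korenovskii \cite{Ko} used the rising sun lemma,
together with rearrangements and Hardy inequalities, to find sharp exponents for
the Gehring and Muckenhoupt classes. The argument closest to ours is that of
Luque, P\'erez and Rela \cite{LPR}, who integrate level set inequalities coming
from this lemma for strong $A_p$ weights, $p<\infty$. Hyt\"onen and P\'erez
\cite{HP} proved an analogue of \eqref{e:main} for the Fujii--Wilson constant by
means of the logarithmic maximal function. The factor $e$ appears in their
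dyadic maximal estimate, as it does in the P\'olya--Knopp inequality. We need
neither maximal functions nor rearrangements.

The symmetry between $dx$ and $w\,dx$ is also known. It is due to Johnson and
Neugebauer \cite{JN} for $A_p$, and to Corporente \cite{Co} in the limiting
case; see also \cite{Ra}.

The extremal weights of \cite{BR} are power functions on $[0,1]$. Reflecting
them increases the $A_\infty$ constant, so sharpness on $\R$ requires an
additional argument. Stolyarov and Zatitskiy \cite{SZ} proved a general
principle that transfers sharpness from an interval to the line. It uses
martingales and a homogenization procedure which they attribute to Nazarov.
Lemma \ref{l:stairs} below shares with it the idea of using many small copies of
one function, but gives the example by a formula.

\medskip
\noindent{\bf Two technical Lemmas.}
We write $\mu$ for a measure $\rho\,dx$, where $\rho$ is a weight. The symbols
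$m^\mu_J$, $A^\mu_J$, $H^\mu_J$ mean that all averages are taken with respect to
$\mu$. The first lemma is the rising sun lemma of F.~Riesz, in the form used in
\cite{Kl,KLS}.

\begin{lemma}\label{l:sun}
Let $v\in L^1(I,\mu)$ and $\lambda\ge m^\mu_Iv$. There are at most countably
many disjoint intervals $I_j\subset I$ such that $m^\mu_{I_j}v=\lambda$ for all
$j$, and $v\le\lambda$ almost everywhere on $I\setminus\bigcup_jI_j$.
\end{lemma}

The second lemma is used only for examples. It provides a periodic substitute
for the function $\log(1/t)$. For an integer $b\ge3$ put
\[
N(x):=\min\{k\ge0:\ \dist(b^kx,\Z)<1/b\},\qquad
\delta:=-\log(1-2/b),\qquad f_b:=\delta N,
\]
where $k$ runs over integers and $\min\varnothing=\infty$.

\begin{lemma}\label{l:stairs}
Let $\psi\in C^1[0,\infty)$ and $|\psi(t)|\le Ce^{ct}$ for some $0\le c<1$.

{\rm(a)} The function $f_b$ is finite almost everywhere, and
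\[
\int_0^1\psi(f_b)\,dx=\int_0^\infty\psi(\delta\lfloor t/\delta\rfloor)e^{-t}\,dt
\ \longrightarrow\ \int_0^\infty\psi(t)e^{-t}\,dt\qquad\text{as }b\to\infty.
\]

{\rm(b)} Suppose that $\psi(0)=0$, $\psi'(0)<0$ and
$\int_0^\infty\psi(t)e^{-t}\,dt<0$. If $b$ is large enough, then
\[
\int_J\psi\big(f_b-\min_Jf_b\big)\,dx\le0\qquad\text{for every interval }J\subset\R.
\]
\end{lemma}

\section{Applications.}

\subsection{Strong weights in $\R^n$}
Korenovskyy, Lerner and Stokolos \cite{KLS} proved that Lemma \ref{l:sun} holds
for absolutely continuous measures on $\R^n$ if intervals are replaced by
rectangles with sides parallel to the axes. Our upper estimates use the geometry
of the line only through that lemma, and our examples can be regarded as
functions of the first coordinate. Hence, when the classes are defined by such
rectangles, Theorems \ref{t:main}--\ref{t:gehring} hold in every dimension with
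the same sharp constants.

\section{Proofs.}

\subsection{Proof of Theorem \ref{t:main}}\label{s:main}

\subsubsection*{The inequality}
We show that for every $\mu$ and every positive $v\in L^1(I,\mu)$,
\begin{equation}\label{e:claim}
A^\mu_J(v)\le\log Q\ \text{ for all }J\subset I
\qquad\Longrightarrow\qquad H^\mu_I(v)\le eQ.
\end{equation}
Normalize so that $\mu(I)=\int_Iv\,d\mu=1$. For $\lambda\ge1$ take the intervals
$I_j$ of Lemma \ref{l:sun}. Since $m^\mu_{I_j}v=\lambda$, the hypothesis says
that $m^\mu_{I_j}\log(eQv/\lambda)\ge1$. Therefore
\begin{equation}\label{e:level}
\frac1\lambda\int_{I\cap\{v>\lambda\}}v\,d\mu\ \le\ \sum_j\mu(I_j)
\ \le\ \int_I\log^+\frac{eQv}{\lambda}\,d\mu.
\end{equation}
Integrate over $1<\lambda<\infty$. By Tonelli's theorem and the identity
$\int_0^\infty\log^+(y/\lambda)\,d\lambda=y$,
\begin{equation}\label{e:logplus}
H^\mu_I(v)\le\int_Iv\log^+v\,d\mu\le eQ\int_Iv\,d\mu=eQ.
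\end{equation}
This proves \eqref{e:claim}. With $d\mu=dx$ and $v=w$ it gives \eqref{e:main},
and so $A_\infty\subset RH_1$.

\subsubsection*{The opposite inclusion}
Take $d\mu=w\,dx$ and $v=1/w$. Then $m^\mu_Jv=1/m_Jw$, and the definitions give
\begin{equation}\label{e:dual}
A^\mu_J(v)=H_J(w),\qquad H^\mu_J(v)=A_J(w).
\end{equation}
Now \eqref{e:claim} reads $\log[w]_{A_\infty}\le\exp(1+[w]_{RH_1})$. Thus
$RH_1\subset A_\infty$.

\subsubsection*{Sharpness}
Fix $0<\gamma<1$ and put $h(u):=\gamma(u-1)-\log u$. For a weight $u$ with
$m_Ju=x$,
\begin{equation}\label{e:testA}
m_Jh(u)\le0\qquad\Longrightarrow\qquad
A_J(u)\le\log x-\gamma(x-1)\le\Phi(\gamma),
\end{equation}
because the middle expression is largest at $x=1/\gamma$.

Let $0<a<1-\gamma$ and $w=e^{af_b}$. Lemma \ref{l:stairs}(b) applies to
$\psi(t)=h(e^{at})$, since $\psi(0)=0$ and
\[
\psi'(0)=a(\gamma-1)<0,\qquad
\int_0^\infty\psi(t)e^{-t}\,dt=a\Big(\frac{\gamma}{1-a}-1\Big)<0.
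\]
For large $b$ we may therefore use \eqref{e:testA} with $u=w/\min_Jw$ on every
$J$, and we get $[w]_{A_\infty}\le e^{\Phi(\gamma)}$. By Lemma
\ref{l:stairs}(a), the integrals of $w$ and $w\log w$ over $[0,1]$ tend to
$1/(1-a)$ and $a/(1-a)^2$. Hence $H_{[0,1]}(w)\to\Phi(1/(1-a))$ as $b\to\infty$.
Letting $a\to1-\gamma$, we obtain
\begin{equation}\label{e:lower}
\sup\big\{[w]_{RH_1}:\ [w]_{A_\infty}\le e^{\Phi(\gamma)}\big\}\ge\Phi(1/\gamma).
\end{equation}
So any constant that can replace $e$ in \eqref{e:main} is at least
\[
\Phi(1/\gamma)\,e^{-\Phi(\gamma)}=(1-\gamma+\gamma\log\gamma)\,e^{1-\gamma},
\]
which tends to $e$ as $\gamma\to0$. \qed

\begin{remark}
For sharpness on $[0,1]$, which is the setting of the examples in \cite{BR},
Lemma \ref{l:stairs} is not needed. The weight $w=t^{\gamma-1}$ used there
satisfies $h(w)=(t\,\Phi(w))'$, so $\int_r^1h(w)\,dt\le0$ for $0\le r<1$. By
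\eqref{e:testA} and dilation, $A_J(w)\le\Phi(\gamma)$ for all $J\subset[0,1]$,
while $H_{[0,1]}(w)=\Phi(1/\gamma)$.
\end{remark}

\subsection{Proofs of Lemmas \ref{l:sun} and \ref{l:stairs}}\label{s:lemmas}

\begin{proof}[Proof of Lemma \ref{l:sun}]
Let $I=[\alpha,\beta]$ and
\[
F(x)=\int_\alpha^x(v-\lambda)\,d\mu,\qquad
G(x)=\max\Big\{F(\beta),\ \min_{[\alpha,x]}F\Big\}.
\]
The function $G$ is continuous and nonincreasing. It agrees with $F$ at $\alpha$
and $\beta$, because $F(\beta)\le0$. It is locally constant on the open set
$\{F\ne G\}$: near a point where $F>G$ the running minimum does not change, and
near a point where $F<G$ we have $G=F(\beta)$.

Let $I_j$ be the components of this set. Then $F$ takes equal values at the two
ends of $I_j$, that is, $m^\mu_{I_j}v=\lambda$. The restriction of $F$ to
$\{F=G\}$ is nonincreasing, and only countably many points of that set are
isolated. Hence $(v-\lambda)\rho=F'\le0$ almost everywhere on it.
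\end{proof}

\begin{proof}[Proof of Lemma \ref{l:stairs}]
(a) Expand the fractional part of $x$ in base $b$. For almost every $x$, the
number $N(x)$ counts the digits that precede the first digit equal to $0$ or
$b-1$. Thus $|\{x\in[0,1]:N(x)\ge k\}|=(1-2/b)^k=e^{-k\delta}$, which gives
finiteness and the identity. The limit follows by dominated convergence.

(b) If $k=\min_JN$, then $N(x)-k=N(b^kx)$ on $J$. Replacing $J$ by $b^kJ$, we
may assume that $\min_JN=0$.

Call the intervals $[jb^{-4},(j+1)b^{-4}]$, $j\in\Z$, \emph{cells}. On a cell
the first four digits are fixed. So, up to a null set, either $N$ is a constant
$k\le3$ there, or $N(x)=4+N(b^4x)$. The mean of $\psi(f_b)$ over the cell is
accordingly $\psi(k\delta)$ or $\int_0^1\psi(4\delta+f_b)\,dx$. For large $b$
both are nonpositive: the first because $\psi(0)=0>\psi'(0)$, and the second
because, as in (a), it tends to $\int_0^\infty\psi(t)e^{-t}\,dt$. In the same
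way, the means of $|\psi(f_b)|$ over cells are bounded by a number $M$
independent of $b$.

If $N\le1$ on $J$, then $\psi(f_b)\le0$ on $J$ and we are done. Otherwise,
observe that $N=1$ wherever
\[
b^{-1}\le\dist(x,\Z)<b^{-1}+b^{-2}.
\]
Since $J$ contains both a point with $N=0$ and a point with $N\ge2$, it crosses
a component of this set. Up to endpoints, that component is a union of cells of
total length $b^{-2}$. The other cells inside $J$ make a nonpositive
contribution, and at most two cells are cut by the ends of $J$. Consequently
\[
\int_J\psi(f_b)\,dx\le\psi(\delta)\,b^{-2}+2Mb^{-4}.
\]
The right side does not depend on $J$. It is negative for large $b$, since
$\psi(\delta)\sim2\psi'(0)/b$.
\end{proof}

\subsection{Proof of Theorem \ref{t:exact}}

The additional observation is the following. Let $v>0$, $\lambda$ and $I_j$ be
as in Lemma \ref{l:sun}, and let $0<s<\lambda$. Suppose that $\varphi\ge0$ on
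$(0,1]$, that $\varphi\le0$ on $[1,\lambda/s]$, and that
$\varphi(v/s)\in L^1(I,\mu)$. Then
\begin{equation}\label{e:cut}
\int_{I\cap\{v>s\}}\varphi(v/s)\,d\mu\le\sum_j\int_{I_j}\varphi(v/s)\,d\mu.
\end{equation}
Indeed, $v\le s$ at the points counted only on the right, and $s<v\le\lambda$ at
almost all points counted only on the left.

\subsubsection*{The inequalities}
Assume the hypothesis of \eqref{e:claim} with $\log Q=\Phi(\gamma)$, and
normalize as before. For $s\ge\gamma$ take $\lambda=s/\gamma$. The function $h$
from \eqref{e:testA} decreases on $(0,1/\gamma]$ and vanishes at $1$, and
\[
m^\mu_{I_j}h(v/s)=A^\mu_{I_j}(v)-\Phi(\gamma)\le0.
\]
By \eqref{e:cut}, $\int_{I\cap\{v>s\}}h(v/s)\,d\mu\le0$. We integrate this over
$s>\gamma$. Fubini's theorem applies by \eqref{e:logplus}, since $|h(u)|\le u$
for $u\ge1$. The result is $\int_{I\cap\{v>\gamma\}}P(v)\,d\mu\le0$, where
\[
P(y):=\int_\gamma^yh(y/s)\,ds=\gamma(y+1)\log\frac y\gamma-(1+\gamma)(y-\gamma).
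\]
For $y\le\gamma$ we have $P(y)=-\int_y^\gamma h(y/s)\,ds\le0$. Hence
$\int_IP(v)\,d\mu\le0$, which means that
\[
\gamma\big(H^\mu_I(v)-A^\mu_I(v)-2\log\gamma\big)\le1-\gamma^2.
\]
It follows that
\[
H^\mu_I(v)\le\Phi(\gamma)+2\log\gamma+\frac1\gamma-\gamma=\Phi(1/\gamma).
\]
This gives \eqref{e:ex1} and, by \eqref{e:dual}, also \eqref{e:ex2}.

\subsubsection*{Sharpness}
For \eqref{e:ex1} this is \eqref{e:lower}. For the remaining examples we allow
any positive $\gamma\ne1$ and put $g(u):=u\log u-\gamma(u-1)$. If $m_Ju=x$, then
\begin{equation}\label{e:testH}
m_Jg(u)\le0\qquad\Longrightarrow\qquad
H_J(u)\le\gamma(1-1/x)-\log x\le\Phi(\gamma).
\end{equation}
Let $a$ lie strictly between $0$ and $1-1/\gamma$. Then $\psi(t)=g(e^{at})$
satisfies $\psi(0)=0$ and
\[
\psi'(0)=a(1-\gamma)<0,\qquad
\int_0^\infty\psi(t)e^{-t}\,dt=\frac a{1-a}\Big(\frac1{1-a}-\gamma\Big)<0.
\]
By Lemma \ref{l:stairs}(b), for large $b$,
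\begin{equation}\label{e:exH}
m_Jg\big(e^{a(f_b-\min_Jf_b)}\big)\le0\qquad\text{for all }J.
\end{equation}
So $w=e^{af_b}$ has $[w]_{RH_1}\le\Phi(\gamma)$. By Lemma \ref{l:stairs}(a),
$A_{[0,1]}(w)\to-\log(1-a)-a=\Phi(1-a)$ as $b\to\infty$. It remains to let
$a\to1-1/\gamma$. \qed

\subsection{Proof of Theorem \ref{t:gehring}}

Put $\gamma=1+1/\ep_-$, so that $\gamma>1$ and $\Phi(\gamma)=Q$.

\subsubsection*{The inequality}
Fix $I$ and normalize so that $m_Iw=1$. For $s\ge1$ apply Lemma \ref{l:sun} to
$w$, with $d\mu=dx$ and $\lambda=\gamma s$. The function $g$ from
\eqref{e:testH} decreases on $(0,\gamma]$ and vanishes at $1$, and
\[
m_{I_j}g(w/s)=\gamma\big(H_{I_j}(w)-Q\big)\le0.
\]
By \eqref{e:cut}, $m_I\big(g(w/s)\chi_{\{w>s\}}\big)\le0$. In terms of the $C^1$
function
\[
D(s):=m_I\Big(\big(w\log\tfrac ws-w+s\big)\chi_{\{w>s\}}\Big)
=\int_s^\infty m_I\big((w-t)_+\big)\,\frac{dt}t,
\]
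this says that $D(s)+(\gamma-1)sD'(s)\le0$. So $s^{\ep_-}D(s)$ does not increase
for $s\ge1$. Also $D(1)\le m_I(w\log w-w+1)\le Q$. Therefore
\[
m_I\big(w\chi_{\{w>e^2s\}}\big)\le D(s)\le Qs^{-\ep_-},\qquad s\ge1.
\]
For $0<\ep<\ep_-$ we conclude that
\[
m_Iw^{1+\ep}=\ep\int_0^\infty t^{\ep-1}m_I\big(w\chi_{\{w>t\}}\big)\,dt
\le e^{2\ep}\Big(1+\frac{Q\ep}{\ep_--\ep}\Big).
\]
The bound is independent of $I$, so $w\in RH_{1+\ep}$.

\subsubsection*{Sharpness}
Let $p=1+\ep_-$, and let positive numbers $a_n$ increase strictly to
$1-1/\gamma=1/p$. Choose $b_n$ so that \eqref{e:exH} holds with $a=a_n$ and
$b=b_n$. Define
\[
w=\exp(a_nf_{b_n})\ \text{ on }[n,n+1],\ n\ge1,\qquad
w=1\ \text{ on }(-\infty,1].
\]
Note that every $f_b$ vanishes at the integers. If $J$ contains no integer, then
$m_Jg(w/\min_Jw)\le0$ by \eqref{e:exH}, or because $w=1$ on $J$. If $J$ contains
an integer, then $w$ has minimum $1$ on each nonempty piece $J\cap[n,n+1]$,
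$n\in\Z$, and adding over the pieces gives $m_Jg(w)\le0$. Thus
$[w]_{RH_1}\le Q$ by \eqref{e:testH}.

The identity in Lemma \ref{l:stairs}(a) and the bound $e^{-\delta}\ge1/3$ give
\[
m_{[n,n+1]}w\le\frac1{1-a_n}\le\gamma,\qquad
m_{[n,n+1]}w^p\ge\frac1{3(1-pa_n)}\longrightarrow\infty.
\]
Hence $w\notin RH_p$. Finally, $\ep_-$ is a strictly decreasing function of $Q$,
so $[w]_{RH_1}<Q$ would imply $w\in RH_p$ by the first part. Therefore
$[w]_{RH_1}=Q$. \qed

\end{document}
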